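\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\d{{\rm d}}
\def\e{{\rm e}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cZ{\mathcal{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\numberwithin{equation}{section}

\begin{document}

\title[Dirichlet white noise on arbitrary domains]{Poisson and Heat Equations with Dirichlet White Noise on Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Poisson and heat equations with Dirichlet data that are white in space and, for the heat equation, white or fractional in time. No regularity of the boundary is assumed. We prove that a solution exists if and only if the relevant exit distributions of Brownian motion have square integrable densities with respect to the intensity of the noise. This criterion does not depend on the Hurst index. For surface measure it holds on every bounded Lipschitz domain and fails on some H\"older domains. Whenever it holds, the solution is smooth inside the domain and, for noise white in time, it is a Feller process in a space of continuous functions, in every dimension. On Lipschitz domains we determine the almost sure rate of blow up at the boundary together with its constant, which is explicit on $C^1$ domains.
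\end{abstract}
\maketitle

{\bf MSC Classification 2020:} 60H15; 31B25; 35J25; 35K20; 60G15; 60G22.

\section{Introduction}

The purpose of this paper is to decide on which domains white noise can be prescribed as a Dirichlet boundary condition, and to find how fast the solution then grows at the boundary.

Let $\cO\ne\R^d$ be any connected open subset of $\R^d$, let $\rho(x)={\rm dist}(x,\partial\cO)$, and let $\nu$ be a Radon measure with support $\partial\cO$. For $\lambda\ge0$ we study the problems
\begin{equation}\label{ell}
\left\{\begin{array}{rcll}
\Delta u&=&\lambda u&\text{on }\cO,\\
u&=&\gamma&\text{on }\partial\cO,
\end{array}\right.
\end{equation}
\begin{equation}\label{par}
\left\{\begin{array}{rcll}
\partial u/\partial t&=&\Delta u&\text{on }(0,\infty)\times\cO,\\
u&=&\d\xi/\d t&\text{on }(0,\infty)\times\partial\cO,\\
u(0,\cdot)&=&u_0&\text{on }\cO.
\end{array}\right.
\end{equation}
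Here $\gamma$ is a Gaussian white noise on $L^2(\nu)$ and $\xi$ is a cylindrical fractional Wiener process on $L^2(\nu)$ with Hurst index $H\in(0,1)$. We take $u_0=0$ except in Section \ref{S6}.

Da Prato and Zabczyk \cite{DZ} found that \eqref{par} has no $L^2(\cO)$-valued solution even for $d=1$. Al\`os and Bonaccorsi \cite{AB} solved it on the half-line in weighted spaces. Our starting point is the paper of Brze\'zniak, Goldys, Peszat and Russo \cite{BGPR}. For $C^\infty$ domains they proved that both problems have unique weak solutions, that these are smooth inside $\cO$, and that for $H=1/2$ the solution of \eqref{par} is Markov in an extrapolation space whose elements need not be functions. They also bounded the variance near the boundary from above. In these bounds the cylindrical noise with $H\ne1/2$, and all noises with $H<1/2$, were left aside.

Later, Goldys and Peszat \cite{GP} constructed Markov solutions in weighted $L^p$ spaces, assuming Gaussian bounds on the heat kernel that involve the distance to the boundary. Lindemulder and Veraar \cite{LV} developed the corresponding deterministic theory, and Denk and Roodenburg \cite{DR} carried it to $C^1$ domains. For noise that is white in space and time, the range of weights in these papers covers $d\le2$. Hummel \cite{H1,H2} obtained anisotropic regularity results on the half-space, and Micu, Roven\c ta and Tucsnak \cite{MRT} found Bergman state spaces on an interval. Fractional Dirichlet noise for the Navier--Stokes equations is studied in \cite{ABL}. All these works assume a regular boundary.

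We now describe the results and the plan of the paper. Sections \ref{S2} and \ref{S3} introduce the noise and the notion of solution. In Section \ref{S4} we replace the Gaussian bounds used in \cite{BGPR,GP} by consequences of the interior Harnack inequality, which are valid on any domain. In Section \ref{S5} (Theorem \ref{T1}) we give necessary and sufficient conditions for the solvability of \eqref{ell} and \eqref{par}, for every $\cO$, $\nu$ and $H$. In Section \ref{S6} (Theorem \ref{T2}) we show that for $H=1/2$ the solution, whenever it exists, is a continuous Feller process in a Fr\'echet space of continuous functions on $\cO$. This space can be taken to be a Banach space if \eqref{ell} is solvable too. As far as we know, for $d\ge3$ this is new even in a ball.

In Section \ref{S7} (Theorem \ref{T3}) we take a bounded Lipschitz domain with its surface measure. With $\kappa=\frac{d+3}2-2H$, we prove that $\E u^2(t,x)$ is comparable to $\rho(x)^{-2\kappa}$ and that, almost surely,
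$$
\limsup_{\rho(x)\to0}\frac{\rho(x)^\kappa|u(t,x)|}{\sqrt{2\log(1/\rho(x))}}=\Lambda\in(0,\infty).
$$
The constant $\Lambda$ is identified by an integral test, and in closed form if $\partial\cO$ is $C^1$. The Poisson equation obeys the same law with $H=1$.

Two limitations should be stated. Arbitrary distributions, which \cite{BGPR} allows as boundary data, have no meaning on a general boundary, so we treat noise that is white in space. Also, on a general domain we obtain only the bounds \eqref{two}, and we do not claim that they match.

\section{Random elements and processes on the boundary}\label{S2}

We write $\|\cdot\|_q$ for the norm of $L^q(\nu)$. Fix an orthonormal basis $(e_i)$ of $L^2(\nu)$, contained in $C_c(\partial\cO)$, such that every $\varphi\in C_c(\partial\cO)$ is a uniform limit of linear combinations of the $e_i$ supported in a common compact set. Such a basis is obtained by the Gram--Schmidt procedure. As in \cite{BGPR}, the noises are the formal series
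$$
\gamma=\sum_i\gamma_ie_i,\qquad \xi(t)=\sum_iW_i^H(t)e_i,
$$
where the $\gamma_i$ are independent $\mathcal N(0,1)$ variables and the $W_i^H$ are independent fractional Brownian motions. Their partial sums are denoted by $\gamma^N$ and $\xi^N$.

\begin{lemma}\label{L1}
A finite positive measure $\mu$ on $\partial\cO$ with $\sum_i(\int e_i\,\d\mu)^2<\infty$ has a density in $L^2(\nu)$.
\end{lemma}
\begin{proof}
Let $g=\sum_i(\int e_i\,\d\mu)e_i\in L^2(\nu)$. The measures $\mu$ and $g\nu$ agree on each $e_i$, hence on $C_c(\partial\cO)$.
\end{proof}

For $g\in L^1(\R)$ with finite total variation $V(g)$ on $\R$, put
$$
|g|_H^2=C_H\int_\R|\hat g(\vartheta)|^2|\vartheta|^{1-2H}\d\vartheta,\qquad C_H=\frac{\Gamma(2H+1)\sin\pi H}{2\pi}.
$$
If $g$ has compact support in $[0,\infty)$, this is the variance of $\int g\,\d W^H$, see \cite{PT}.

\begin{lemma}\label{L2}
Let $H\in(0,1)$ and $L>0$.

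$(i)$ $|g|_H\le C\|g\|_{L^1}^HV(g)^{1-H}$.

$(ii)$ $|\int g(s)\eta(s/L)\,\d s|\le C_\eta L^{1-H}|g|_H$ for $\eta\in C_c^\infty(\R)$.

$(iii)$ If $g,g'$ have compact supports at distance at least $L$, then
$$
|\langle g,g'\rangle_H|\le L^{2H-2}\|g\|_{L^1}\|g'\|_{L^1}.
$$
\end{lemma}
\begin{proof}
For $(i)$ use $|\hat g(\vartheta)|\le\min(\|g\|_{L^1},V(g)/|\vartheta|)$. Part $(ii)$ follows from the Plancherel and Schwarz inequalities, since $\int|\hat\eta|^2|\vartheta|^{2H-1}\d\vartheta<\infty$. For $(iii)$, note that off the diagonal the covariance of $W^H$ has mixed derivative $H(2H-1)|s-s'|^{2H-2}$.
\end{proof}

For $g\in L^2(\nu)$ let $\gamma(g)=\sum_i\gamma_i\langle g,e_i\rangle$. For a kernel $g(s,y)$ let
$$
\iint g\,\d\xi=\sum_i\int\langle g(s,\cdot),e_i\rangle\,\d W_i^H(s),\qquad \|g\|_\cH^2=\int_{\partial\cO}|g(\cdot,y)|_H^2\,\nu(\d y).
$$
By Parseval's identity, this series converges and has variance $\|g\|^2_\cH$ when the latter is finite.

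\section{Weak solutions}\label{S3}

Let $B$ be a Brownian motion with generator $\Delta$. We denote its law and expectation by $\bP_x$ and $\bE_x$, and its exit time from $\cO$ by $\tau$. Put
$$
\omega_t^x(A)=\bP_x(\tau\le t,\ B_\tau\in A),\qquad \omega^{x,\lambda}(A)=\bE_x[\e^{-\lambda\tau};\ \tau<\infty,\ B_\tau\in A].
$$
The Perron solutions of \eqref{ell} and \eqref{par} with truncated data are
$$
u^N(x)=\int\gamma^N\,\d\omega^{x,\lambda},\qquad u^N(t,x)=\frac{\partial}{\partial t}\bE_x[\xi^N(t-\tau,B_\tau);\ \tau\le t].
$$

\begin{definition}\label{D1}
A random distribution $u$ on $\cO$, respectively on $(0,\infty)\times\cO$, is a \emph{weak solution} of \eqref{ell}, respectively \eqref{par}, if $(u^N,f)\to(u,f)$ in probability for every test function $f\in C_c^\infty$.
\end{definition}

Clearly there is at most one weak solution. To compare with \cite{BGPR}, let $\partial\cO$ be smooth, let $\nu$ be the surface measure, and let $\psi$ solve $\lambda\psi-\Delta\psi=f$ with $\psi=0$ on $\partial\cO$. By Green's formula, Definition \ref{D1} reads $(u,\lambda\psi-\Delta\psi)=(\gamma,\partial\psi/\partial\mathbf n)$, where $\mathbf n$ is the inner normal. This is the identity that defines weak solutions in \cite{BGPR}. In the same case, formula \eqref{sol} below is their formula for the solution of \eqref{par} inside $\cO$.

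\section{Caloric kernels}\label{S4}

For $\beta=(j,\alpha)$ write $\partial^\beta=\partial_t^j\partial_x^\alpha$ and $|\beta|=2j+|\alpha|$. Let $w\ge0$ be caloric, that is, a solution of the heat equation, on $\R\times\cO$. Interior estimates and the parabolic Harnack inequality \cite{M} give
\begin{equation}\label{H1}
|\partial^\beta w(t,x)|\le C_{d,\beta}\,r^{-|\beta|}w(t+r^2,x),\qquad 0<r\le\rho(x).
\end{equation}
They also give, for compact sets $K\subset\cO$ and $K'\subset(0,\infty)$,
\begin{equation}\label{H2}
|\partial^\beta w(t,x)|\le C\,w(t+s,x'),\qquad x,x'\in K,\ s\in K',\ t\in\R,
\end{equation}
with $C$ independent of $w$ and $t$. Fix $x_0\in\cO$ and put $\omega=\omega^{x_0,0}$. The next lemma is a standard construction of Martin type.

\begin{lemma}\label{L3}
There is a Borel function $p\ge0$ on $\R\times\cO\times\partial\cO$ such that each $p(\cdot,\cdot,y)$ is caloric and vanishes for $t\le0$, and
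$$
\bP_x(\tau\in\d t,\ B_\tau\in\d y)=p(t,x,y)\,\d t\,\omega(\d y).
$$
\end{lemma}
\begin{proof}
By the strong Markov property, $\omega_t^x(A)$ is caloric on $\R\times\cO$. It vanishes for $t\le0$ and is nondecreasing in $t$. The elliptic Harnack inequality gives $\omega_t^x\le\omega^{x,0}\le C\omega$, locally uniformly in $x$.

Let $A_n(y)$ be the dyadic cube of generation $n$ containing $y$, and let
$$
w_n(t,x,y)=\omega_t^x(A_n(y))/\omega(A_n(y)).
$$
For fixed $(t,x)$ this is a bounded martingale, and it converges $\omega$-a.e.\ to $\d\omega_t^x/\d\omega$. So for $\omega$-a.e.\ $y$ we have convergence at all rational $(t,x)$. The functions $w_n(\cdot,\cdot,y)$ are caloric and locally uniformly bounded. Hence for such $y$ they converge, with all derivatives, to a caloric function $w(\cdot,\cdot,y)$. Put $p=\partial_tw$ for these $y$, and $p=0$ otherwise.
\end{proof}

If $\omega\ll\nu$ we define
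$$
P=p\,\frac{\d\omega}{\d\nu},\qquad k_t(x,y)=\int_{-\infty}^tP(s,x,y)\,\d s,\qquad k^\lambda(x,y)=\int_0^\infty\e^{-\lambda s}P(s,x,y)\,\d s.
$$
Then $k_t(x,\cdot)$ and $k^\lambda(x,\cdot)$ are the $\nu$-densities of $\omega^x_t$ and $\omega^{x,\lambda}$. For each $y$, both $P$ and $k_t$ are nonnegative and caloric. Integrating \eqref{H1} in time, we obtain
\begin{align}
\int_{-\infty}^t|\partial^\beta P(s,x,y)|\,\d s&\le C\rho(x)^{-|\beta|}k_{t+\rho(x)^2}(x,y),\label{K1}\\
|\partial_x^\alpha k^\lambda(x,y)|&\le Cr^{-|\alpha|}\e^{\lambda r^2}k^\lambda(x,y),\qquad r\le\rho(x).\label{K2}
\end{align}
An integration by parts shows that $\Delta_xk^\lambda=\lambda k^\lambda$. For $x$ in a compact subset of $\cO$, \eqref{H2} gives
\begin{equation}\label{K3}
k_t(x,y)+|\partial^\beta P(t,x,y)|\le Ck_{t+1}(x_0,y),\qquad k^\lambda(x,y)\le Ck^\lambda(x_0,y).
\end{equation}

\section{Existence and regularity inside the domain}\label{S5}

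We introduce two conditions. By \eqref{H2}, neither depends on $x_0$, and each of them implies $\omega\ll\nu$.
\begin{itemize}
\item[$({\rm E}_\lambda)$] The measure $\omega^{x_0,\lambda}$ has a density in $L^2(\nu)$.
\item[$({\rm P})$] For every $t>0$, the measure $\omega_t^{x_0}$ has a density in $L^2(\nu)$.
\end{itemize}

\begin{theorem}\label{T1}
Let $\cO$, $\nu$, $\lambda\ge0$ and $H\in(0,1)$ be arbitrary.

$(i)$ Problem \eqref{ell} has a weak solution if and only if $({\rm E}_\lambda)$ holds. In that case $u^N\to u$ a.s.\ in $C^\infty(\cO)$, and $u(x)=\gamma(k^\lambda(x,\cdot))$.

$(ii)$ Problem \eqref{par} has a weak solution if and only if $({\rm P})$ holds. In that case $u^N\to u$ a.s.\ in $C^\infty([0,\infty)\times\cO)$, and
\begin{equation}\label{sol}
u(t,x)=\int_0^t\int_{\partial\cO}P(t-s,x,y)\,\xi(\d s,\d y).
\end{equation}
Moreover, with $\rho=\rho(x)$ and constants depending only on $d$, $H$ and $\beta$,
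\begin{equation}\label{two}
\begin{aligned}
\E|\partial^\beta u(t,x)|^2&\le C\rho^{4H-4-2|\beta|}\|k_{t+\rho^2}(x,\cdot)\|_2^2,\\
\E u^2(t,x)&\ge c\sup_{0<L\le t}L^{2H-2}\|k_L(x,\cdot)\|_2^2.
\end{aligned}
\end{equation}

$(iii)$ If $({\rm E}_\lambda)$ fails, then $|u^N(x)|\to\infty$ in probability for every $x$. If $({\rm P})$ fails, there is $S$ such that $|u^N(t,x)|\to\infty$ in probability for all $t>S$ and all $x$.
\end{theorem}

\begin{proof}
Put $p_i(t,x)=\int p(t,x,y)e_i(y)\,\omega(\d y)$. This function is caloric and vanishes for $t\le0$. By Lemma \ref{L3},
$$
u^N(t,x)=\sum_{i\le N}\int_0^\infty\partial_tp_i(t-s,x)W_i^H(s)\,\d s=\sum_{i\le N}\int_0^tp_i(t-s,x)\,\d W_i^H(s).
$$

\emph{Sufficiency.} Assume $({\rm P})$. Then $\partial^\beta u^N(t,x)$ is the $N$-th partial sum of $\iint g\,\d\xi$, where
$$
g(s,y)=(\partial^\beta P)(t-s,x,y)1_{\{s>0\}}.
$$
The jump of $g$ at $s=0$ is at most $\int_0^t|\partial_s\partial^\beta P(s,x,y)|\,\d s$. Hence \eqref{K1} gives
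$$
\|g(\cdot,y)\|_{L^1}+\rho^2V(g(\cdot,y))\le C\rho^{-|\beta|}k_{t+\rho^2}(x,y).
$$
By Lemma \ref{L2}$(i)$,
\begin{equation}\label{pt}
|g(\cdot,y)|_H\le C\rho^{2H-2-|\beta|}k_{t+\rho^2}(x,y).
\end{equation}
By \eqref{K3}, the $L^2(\nu)$ norm of the right hand side is locally bounded on $\R\times\cO$. So $(u^N)$ is an $L^2$-bounded martingale in each Sobolev space $W^{l,2}$ over each ball compactly contained in $\R\times\cO$. It therefore converges a.s.\ in $C^\infty(\R\times\cO)$. This proves \eqref{sol} and the first bound in \eqref{two}.

Take now $\beta=0$ and $\eta\ge1_{[0,1]}$ in Lemma \ref{L2}$(ii)$. Since $P\ge0$, we get $k_L(x,y)\le CL^{1-H}|g(\cdot,y)|_H$ for $L\le t$. This is the second bound.

Under $({\rm E}_\lambda)$ the same martingale argument applies to $u^N(x)=\sum_{i\le N}\gamma_i\langle k^\lambda(x,\cdot),e_i\rangle$, by \eqref{K2} and \eqref{K3}.

\emph{Necessity.} Suppose that $\omega^{x_0}_S$ has no density in $L^2(\nu)$. Let $f$ be a nonzero finite positive measure with compact support in $(S,\infty)\times\cO$. Then $\int u^N\d f=\sum_{i\le N}\int g_i\,\d W_i^H$, where
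$$
g_i(s)=1_{\{s>0\}}\int p_i(t-s,x)\,f(\d t,\d x).
$$
The $g_i$ are supported in a common compact interval. Also $\int g_i\,\d s=\int e_i\,\d\mu$, where $\mu=\int\omega_t^x\,f(\d t,\d x)$. By \eqref{H2} we have $\omega_S^{x_0}\le C\mu$, so $\mu$ has no density in $L^2(\nu)$. Lemmas \ref{L2}$(ii)$ and \ref{L1} now give
$$
\sum_i|g_i|_H^2\ge c\sum_i\Big(\int e_i\,\d\mu\Big)^2=\infty.
$$
Thus the variances of the Gaussian variables $\int u^N\d f$ tend to infinity. Taking for $f$ a nonnegative test function shows that there is no weak solution. Taking a Dirac mass proves $(iii)$.

For \eqref{ell}, apply Lemma \ref{L1} in the same way to $\mu=\int\omega^{x,\lambda}f(\d x)\ge c\,\omega^{x_0,\lambda}$.
\end{proof}

\begin{corollary}\label{C1}
If \eqref{ell} is solvable for some $\lambda$, then \eqref{par} is solvable for all $H$. If $d=2$ and $\cO$ has finite area, then solvability of \eqref{par} for one $H$ implies solvability of \eqref{ell} for all $\lambda\ge0$.
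\end{corollary}
\begin{proof}
The first claim follows from $\omega_t^x\le\e^{\lambda t}\omega^{x,\lambda}$. In the plane, Cranston and McConnell \cite{CM} proved that every $h$-transform of Brownian motion in $\cO$ has expected lifetime at most $C|\cO|$. Hence $\bE_x[\tau;B_\tau\in A]\le C|\cO|\,\omega^{x,0}(A)$. Chebyshev's inequality gives $\omega^{x,0}\le2\omega_S^x$ for $S=2C|\cO|$.
\end{proof}

\begin{example}
Let $\cO$ be a half-plane and $\nu(\d y)=\exp(-|y|^{3/2})\,\d y$. The Lebesgue density of $\omega_t^x$ has Gaussian decay, while that of $\omega^{x,\lambda}$ decays at most exponentially. So $({\rm P})$ holds, but $({\rm E}_\lambda)$ fails for every $\lambda$.
\end{example}

\begin{example}\label{Ex2}
Let $0<\delta<1$. Let $\mathcal D\subset\mathbb C$ be a bounded convex $C^{1,\delta}$ domain which near $0$ is given by ${\rm Re}\,z>|{\rm Im}\,z|^{1+\delta}$. Then $\cO=\{z^2\colon z\in\mathcal D\}$ has a rectifiable boundary, which is locally a H\"older graph of exponent $2/(2+\delta)$. Let $\nu$ be arc length. By Kellogg's theorem, the Poisson kernel $k_{\mathcal D}$ of $\mathcal D$ with a fixed pole is bounded below. Conformal invariance gives, for the corresponding pole $x_0\in\cO$,
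$$
\|k^0(x_0,\cdot)\|_2^2=\int_{\partial\mathcal D}\frac{k_{\mathcal D}(z)^2}{2|z|}\,|\d z|=\infty.
$$
By Corollary \ref{C1}, neither problem has a solution, for any $\lambda$ or $H$. In contrast, both are solvable on all bounded Lipschitz domains, see \eqref{Dah}.
\end{example}

\begin{remark}
Let $\omega\ll\nu$, and let $\xi$ be a symmetric L\'evy white noise with control measure $\d t\,\nu(\d y)$, Gaussian coefficient $a$ and L\'evy measure $\Pi$. By \cite{RR}, a kernel $g\ge0$ is integrable with respect to $\xi$ if and only if $\iint\Phi(g)\,\d t\,\d\nu<\infty$, where $\Phi(v)=av^2+\int\min(1,v^2z^2)\Pi(\d z)$. The function $\Phi$ is nondecreasing and doubling on $[0,\infty)$. Besides \eqref{K3}, we have $k_S(x_0,y)\le CP(t,x,y)$ for $S+1\le t\le S+2$, by \eqref{H2}. Hence \eqref{sol} is defined for all $(t,x)$ if and only if $\int\Phi(k_t(x_0,y))\,\nu(\d y)<\infty$ for all $t$.
\end{remark}

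\section{Mild formulation and the Markov property}\label{S6}

In this section $H=1/2$. In general $u(t,\cdot)$ is too singular to be integrated against the Dirichlet heat kernel. We therefore define the heat semigroup as a limit over subdomains.

Choose bounded smooth domains $\cO_n$ with $x_0\in\cO_1$, $\overline\cO_n\subset\cO_{n+1}$ and $\bigcup_n\cO_n=\cO$. Let $\tau_n$ be the exit time from $\cO_n$, and let $T_n(t)f(x)=\bE_x[f(B_t);t<\tau_n]$ for $f\in C(\cO)$. For $U\in C([0,\infty)\times\cO)$ put
$$
\widetilde U(n,t,h,x)=T_n(t)U(h,\cdot)(x),\qquad \widetilde U(\infty,t,h,x)=U(t+h,x).
$$
We consider $\widetilde U$ on the compact spaces $\Xi_j=\{j+1,j+2,\ldots,\infty\}\times[0,j]^2\times\overline\cO_j$. For each finite $n$ it is continuous in $(t,h,x)$.

\begin{definition}
The space $X$ consists of the functions $f=U(0,\cdot)$ for which $\widetilde U$ is continuous on every $\Xi_j$. We put $T(h)f=U(h,\cdot)$ and $\|f\|_{(j)}=\max_{\Xi_j}|\widetilde U|$.
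\end{definition}

This makes sense, because $U(t,\cdot)=\lim_nT_n(t)f$ is determined by $f$. Note that $X$ does not depend on $\nu$.

\begin{proposition}
The space $X$ is a separable Fr\'echet space, continuously embedded in $C(\cO)$, and $T$ is a $C_0$-semigroup on it. Moreover $C_b(\cO)\subset X$, and on $C_b(\cO)$ the semigroup $T$ is the Dirichlet heat semigroup.
\end{proposition}
\begin{proof}
Each $T_n(t)$ is a contraction for the supremum norm on $\overline\cO_n$. Hence $f\mapsto\widetilde U$ identifies $X$ with a closed subspace of $\prod_jC(\Xi_j)$. For the same reason $\|T(h)f\|_{(j)}\le\|f\|_{(j')}$ for $j'\ge j+h$. Strong continuity follows from the uniform continuity of $\widetilde U$ in $h$.

For $f\in C_b(\cO)$ take $U(t,x)=\bE_x[f(B_t);t<\tau]$. Then
$$
|\widetilde U(n,t,h,x)-U(t+h,x)|\le\|f\|_\infty\bP_x(\tau_n\le t<\tau).
$$
By Dini's theorem the right hand side tends to $0$ locally uniformly in $(t,x)$.
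\end{proof}

\begin{theorem}\label{T2}
Assume $({\rm P})$, and let $u$ be given by \eqref{sol}. For $f\in X$, let $u^f(t)=T(t)f+u(t)$ be the solution starting from $u_0=f$. Then $u^f$ has continuous trajectories in $X$, and
\begin{equation}\label{mild}
u^f(r+h)=T(h)u^f(r)+\int_r^{r+h}\int_{\partial\cO}P(r+h-s,\cdot,y)\,\xi(\d s,\d y).
\end{equation}
The processes $u^f$ form a time homogeneous Markov and Feller family on $X$.

If $({\rm E}_\lambda)$ holds for some $\lambda$, the same is true in a separable Banach space $X_0$, with $C_b(\cO)\subset X_0\hookrightarrow X$, on which $T$ is a $C_0$-semigroup.
\end{theorem}

\begin{proof}
\emph{Step 1: the kernels.} For $a\ge0$ and $(t,x)\in\R\times\cO_n$ put
$$
F_n(t,x;a,y)=\bE_x[P(t+a-\tau_n,B_{\tau_n},y);\ \tau_n\le t],\qquad F_\infty=0,
$$
and let $Q_n=P(t+a,x,y)-F_n$. The function $F_n$ is caloric in $(t,x)\in\R\times\cO_n$ and vanishes for $t\le0$. By It\^o's formula, $Q_n=T_n(t)P(a,\cdot,y)(x)$ for $t\ge0$ and $n<\infty$. Hence $0\le F_n\le P(t+a,x,y)$, and $F_n$ decreases with $n$.

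For fixed $(t,x)$, the Markov property of $B$ gives $P(t+a,x,y)=\bE_x[P(a,B_t,y);t<\tau]$ for a.e.\ $(a,y)$. So $F_n(t,x;\cdot,\cdot)\downarrow0$ a.e., by monotone convergence.

Fix integers $j\ge1$ and $\ell\ge0$, and restrict the parameters to
$$
j<n\le\infty,\quad r,t\in[0,j],\quad h\in[\ell,\ell+j+1],\quad x\in\overline\cO_j,\quad a\in J:=[\ell,\ell+2j+1].
$$
Put $k^*(y)=k_{\ell+3j+5}(x_0,y)$. Below, $C$ depends on $j$ but not on $\ell$, $n$ or $y$.

Apply \eqref{H2} in $\cO_{j+1}$ to $F_n$, and then use \eqref{K3}. We find that $F_n$ is bounded by $Ck^*$, and that it is Lipschitz in $(t,x)$ with constant $Ck^*$. The definition of $F_n$ also gives $F_n(t,x;a,y)\le F_n(t+\varepsilon,x;a-\varepsilon,y)$. Therefore
$$
F_n(t,x;a,y)-F_n(t,x;a-\varepsilon,y)\le C\varepsilon k^*(y).
$$
This one-sided estimate and the bound on $F_n$ show that the variation of $F_n$ in $a\in J$ is at most $Ck^*$. By \eqref{K3}, the kernel $Q_n$ satisfies the same bounds on its size, its Lipschitz constant in $(t,x)$ and its variation in $a$.

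\emph{Step 2: a Gaussian field.} For $\pi=(r,t,h,x)$ put
$$
Z(n,\pi)=\int_0^r\int_{\partial\cO}Q_n(t,x;r+h-s,y)\,\xi(\d s,\d y).
$$
Fix $y$. By Step 1 the integrand is bounded by $Ck^*(y)$, and as a map from $\pi$ to $L^1(\d s)$ it is Lipschitz with constant $Ck^*(y)$. Hence
$$
\E|Z(n,\pi)-Z(n,\pi')|^2\le C\|k^*\|_2^2\,|\pi-\pi'|.
$$
To control the dependence on $n$, put
$$
\theta_n=\int_J\int_{\partial\cO}F_n(j+1,x_0;a,y)^2\,\nu(\d y)\,\d a\le C\|k^*\|_2^2.
$$
Then $\theta_n\downarrow0=\theta_\infty$. For $j<m<n\le\infty$, the function $F_m-F_n$ is nonnegative and caloric on $\R\times\cO_{j+1}$. By \eqref{H2} it is at most $C$ times its value at $(j+1,x_0)$. Since $(F_m-F_n)^2\le F_m^2-F_n^2$, we obtain
$$
\E|Z(m,\pi)-Z(n,\pi)|^2\le C(\theta_m-\theta_n).
$$
So the canonical metric of $Z$ is continuous on the compact parameter set. Its covering numbers at radius $\varepsilon\|k^*\|_2$ are bounded by $C$ times a power of $1/\varepsilon$. By Dudley's entropy theorem \cite[Chapter 11]{LT}, $Z$ has a version that is continuous in $(n,\pi)$, including at $n=\infty$, and
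\begin{equation}\label{dud}
\E\sup|Z|\le C\|k_{\ell+3j+5}(x_0,\cdot)\|_2.
\end{equation}

\emph{Step 3: the Markov property.} Let $U_r(h,x)=Z(\infty,r,0,h,x)$, so that $U_r(0,\cdot)=u(r)$. The stochastic Fubini theorem on $\overline\cO_n$ gives $Z(n,r,t,h,x)=\widetilde U_r(n,t,h,x)$ a.s. By continuity this holds for all parameters simultaneously. Step 2 then says that $u(r)\in X$, that $r\mapsto u(r)$ is continuous in $X$, and that $T(h)u(r)=U_r(h,\cdot)$. The last identity is \eqref{mild}.

Point evaluations generate the Borel $\sigma$-field of $X$. So the integral in \eqref{mild} is an $X$-valued variable which is independent of the noise up to time $r$ and has the law of $u(h)$. This gives the Markov property, with transition operators $\varphi\mapsto\E\varphi(T(h)\,\cdot+u(h))$. These operators preserve $C_b(X)$.

\emph{Step 4: the Banach space.} Under $({\rm E}_\lambda)$ we have $\|k_t(x_0,\cdot)\|_2\le C\e^{\lambda t}$. By \eqref{dud},
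$$
A_j:=\E\sum_{\ell\ge0}\e^{-(\lambda+1)\ell}\sup_{r\le j,\ \ell\le h\le\ell+1}\|T(h)u(r)\|_{(j)}<\infty.
$$
Let $X_0$ consist of those $f\in X$ for which $\e^{-(\lambda+1)h}\|T(h)f\|_{(j)}\to0$ as $h\to\infty$, for every $j$, and
$$
\|f\|_{X_0}:=\sum_j\frac{2^{-j}}{1+A_j}\sup_{h\ge0}\e^{-(\lambda+1)h}\|T(h)f\|_{(j)}<\infty.
$$
This is a closed subspace of a weighted $\ell^1$-sum of the spaces $C_0([0,\infty);C(\Xi_j))$. It is therefore a separable Banach space. It contains $C_b(\cO)$, and $T$ acts on it as a strongly continuous shift.

Since every $A_j$ is finite and $\|\cdot\|_{(j)}$ increases with $j$, the image of $u(r)$ in each summand is a.s.\ continuous in $r$. By the choice of the weights, the series defining $\|u(r)\|_{X_0}$ converges a.s., uniformly for bounded $r$. So $u$ is continuous in $X_0$, and the argument of Step 3 applies there.
\end{proof}

\section{Regularity of solutions at the boundary}\label{S7}

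From now on $d\ge2$, $\cO$ is a bounded Lipschitz domain, and $\nu$ is its surface measure. We write $k=k^0$ and $\rho=\rho(x)$.

Dahlberg \cite{D1,D2} proved that for some $q_0>2$ the Dirichlet problem is solvable in $L^{q_0'}(\nu)$, with an $L^{q_0'}$ bound on the nontangential maximal function. The point $x$ lies in the nontangential regions of a boundary set of measure at least $c\rho^{d-1}$. By duality, and by interpolation with $\|k(x,\cdot)\|_1=1$,
\begin{equation}\label{Dah}
\|k(x,\cdot)\|_q\le C\rho^{-(d-1)(1-1/q)},\qquad 1\le q\le q_0.
\end{equation}
So $({\rm E}_0)$ holds, and Theorems \ref{T1} and \ref{T2} apply in full. The uniform exterior cone condition yields
\begin{gather}
\bP_x(\tau\le\rho^2,\ |B_\tau-x|\le3\rho)\ge c,\label{cone}\\
\varepsilon_M:=\sup_x\bP_x(\tau>M\rho^2\text{ or }|B_\tau-x|>M\rho)\to0\quad\text{as }M\to\infty.\label{tight}
\end{gather}

To treat both equations together, we let \emph{$H=1$ stand for the Poisson equation} and put
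$$
\kappa=\frac{d+3}2-2H.
$$
The variable $z$ is $x$ or $(t,x)$, and it ranges over a set $\cZ$ of one of two kinds.
\begin{itemize}
\item $\cZ=\cO$ for \eqref{ell}, or $\cZ=\{t\}\times\cO$ with $t>0$ for \eqref{par}. Then we put $\mu(\d z)=\rho^{-d}\d x$ and $D=d-1$.
\item $\cZ=I\times\cO$, where $I\subset(0,\infty)$ is a compact interval of positive length. Then we put $\mu(\d z)=\rho^{-d-2}\d t\,\d x$ and $D=d+1$.
\end{itemize}
In both cases $\int_\cZ\rho^a\,\d\mu<\infty$ if and only if $a>D$. Let $Y(z)=\rho^\kappa u(z)$ and $v(z)=\E Y^2(z)$.

\begin{theorem}\label{T3}
Let $0<H\le1$.

$(i)$ We have $c\rho^{-2\kappa}\le\E u^2(z)\le C\rho^{-2\kappa}$, where for \eqref{par} the lower bound is for $t\ge\rho^2$.

$(ii)$ Almost surely,
$$
\limsup_{z\in\cZ,\ \rho\to0}\frac{\rho^\kappa|u(z)|}{\sqrt{2\log(1/\rho)}}=\Lambda\in(0,\infty),
$$
where
$$
\Lambda^2=\inf\Big\{a>0\colon\int_{\cZ\cap\{\rho<1/2\}}\rho^{a/v(z)}\mu(\d z)<\infty\Big\}.
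$$

$(iii)$ If $\partial\cO$ is of class $C^1$, then $v(z)\to c_{d,H}$ as $\rho\to0$, uniformly on $\cZ$, and $\Lambda^2=Dc_{d,H}$. Here
\begin{equation}\label{const}
c_{d,H}=\frac{2^{2H-2d-1}}{\pi^{(d-1)/2}}\,\frac{\Gamma(2H+1)\,\Gamma(d+4-4H)}{\Gamma(H)\,\Gamma(\frac{d+3}2-H)}.
\end{equation}
\end{theorem}

In particular, $c_{d,1}=2^{1-d}\pi^{-d/2}\Gamma(\frac d2)$ and $c_{d,1/2}=2^{1-d}\pi^{-(d+1)/2}\Gamma(\frac{d+3}2)$. By Example \ref{Ex2}, the Lipschitz condition cannot be weakened to a H\"older condition of any exponent less than one.

\subsection{Variance and correlations}

By \eqref{two}, \eqref{K2} and \eqref{Dah},
\begin{equation}\label{der}
\E|\partial^\beta u(z)|^2\le C\rho^{-2\kappa-2|\beta|}.
\end{equation}
By \eqref{cone} and the Schwarz inequality, $\|k_{\rho^2}(x,\cdot)\|_2^2\ge c\rho^{1-d}$. Take $L=\rho^2$ in \eqref{two}, or use $k^\lambda\ge\e^{-\lambda\rho^2}k_{\rho^2}$ if $H=1$. This proves $(i)$.

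We shall need the following estimate. Suppose that
$$
\|g(\cdot,y)\|_{L^1}+\rho^2V(g(\cdot,y))\le Ck(x,y),\qquad \iint|g|\,\d s\,\d\nu\le\varepsilon.
$$
Put $b(y)=\|g(\cdot,y)\|_{L^1}$. Interpolation between $L^1$ and $L^{q_0}$ gives $\|b\|_2\le C\varepsilon^\theta\rho^{-(d-1)/2}$, with $\theta=\theta(q_0)>0$. Lemma \ref{L2}$(i)$ and H\"older's inequality then give
\begin{equation}\label{small}
\rho^\kappa\|g\|_\cH\le C\rho^{\kappa+2H-2}\|b\|_2^H\|k(x,\cdot)\|_2^{1-H}\le C\varepsilon^{\theta H}.
\end{equation}
For $H=1$ the time variable is absent, $\cH=L^2(\nu)$, and \eqref{small} is just the bound on $\|b\|_2$. By \eqref{K1}, the first hypothesis on $g$ holds for $P(\cdot,x,y)$ restricted to any time interval, even one that depends on $y$.

Let $\rho'=\rho(x')$ and $\bar\rho=\max(\rho,\rho')$. We call $z$ and $z'$ \emph{$R$-separated} if at least one of the numbers
$$
\rho/\rho',\qquad\rho'/\rho,\qquad|x-x'|/\bar\rho,\qquad|t-t'|/\bar\rho^2
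$$
exceeds $R$.

\begin{lemma}\label{L4}
As $R\to\infty$, $\E Y(z)Y(z')\to0$ uniformly over $R$-separated pairs.
\end{lemma}
\begin{proof}
Let $g_z$ be the kernel of $Y(z)$. Thus $g_z=\rho^\kappa P(t-s,x,y)1_{\{s>0\}}$, or $g_z=\rho^\kappa k^\lambda(x,y)$ if $H=1$. By \eqref{pt}, H\"older's inequality and \eqref{Dah},
$$
|\langle g_z,g_{z'}\rangle_\cH|\le C(\rho\rho')^{\frac{d-1}2}\|k(x,\cdot)\|_{q_0}\|k(x',\cdot)\|_{q_0'}\le C(\rho'/\rho)^{(d-1)(\frac12-\frac1{q_0})}.
$$
By symmetry, this settles the first two cases.

For the other two, let $g_z^M$ be the restriction of $g_z$ to the set where $|y-x|\le M\rho$ and $t-s\le M\rho^2$. By \eqref{tight} and \eqref{small}, $\|g_z-g_z^M\|_\cH\le C\varepsilon_M^{\theta H}$. Let $R>2M$. If $|x-x'|>R\bar\rho$, then $g_z^M$ and $g^M_{z'}$ are orthogonal. If $|t-t'|>R\bar\rho^2$, their supports in time are at distance at least $R\bar\rho^2/2$. In that case Lemma \ref{L2}$(iii)$ and \eqref{Dah} give
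$$
|\langle g_z^M,g_{z'}^M\rangle_\cH|\le CR^{2H-2}(\rho\rho')^{\frac{d-1}2}\|k(x,\cdot)\|_2\|k(x',\cdot)\|_2\le CR^{2H-2}.
$$
Let first $R\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{The almost sure rate}

The proof of $(ii)$ follows the classical scheme for maxima of weakly correlated Gaussian variables, see \cite{Pi}. We use the Gaussian concentration inequality and Slepian's inequality \cite[Chapter 3]{LT}. By $(i)$, we have $c\le v\le C$ near the boundary, so $0<\Lambda<\infty$.

Given a small $\delta>0$, subdivide a Whitney decomposition of $\cO$ into cubes $Q$ on which $c\delta\rho\le{\rm diam}\,Q\le\delta\rho$. If $\cZ=I\times\cO$, take the products of each $Q$ with the intervals of a partition of $I$ into pieces of length comparable to $({\rm diam}\,Q)^2$. We obtain cells $\cZ_i$ covering $\cZ$. Discard finitely many of them, so that $\rho<1/2$ and $c\le v\le C$ on the others. Choose $z_i\in\cZ_i$, and let $\rho_i$ and $v_i$ be the values of $\rho$ and $v$ at $z_i$.

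The cells have the following properties.
\begin{itemize}
\item The measures $\mu(\cZ_i)$ lie between two positive constants depending on $\delta$.
\item By \eqref{der}, $|v/v_i-1|\le C\delta$ on $\cZ_i$.
\item By \eqref{der} and Sobolev's inequality on the rescaled cell, $\E\sup_{\cZ_i}|Y|\le C_\delta$.
\end{itemize}

\emph{Upper bound.} Let $\Lambda^2<a<a'$, and take $\delta$ so small that $a'/\sup_{\cZ_i}v\ge a/v$ on each $\cZ_i$. Gaussian concentration gives
$$
\mathbb P\Big(\sup_{\cZ_i}|Y|>C_\delta+\sqrt{2a'\log(1/\rho_i)}\Big)\le\rho_i^{a'/\sup_{\cZ_i}v}\le C\int_{\cZ_i}\rho^{a/v}\,\d\mu.
$$
The right hand side is summable in $i$. By the Borel--Cantelli lemma, the upper limit in $(ii)$ is at most $\sqrt{a'}$.

\emph{Lower bound.} Let $0<a''<a'<a<\Lambda^2$. For small $\delta$ we have $\int_{\cZ_i}\rho^{a/v}\d\mu\le C\rho_i^{a'/v_i}$, and so $\sum_i\rho_i^{a'/v_i}=\infty$. Choose $\varepsilon>0$ with $a''<(1-\varepsilon)a'$. By Lemma \ref{L4}, there is $R$ such that $R$-separated points $z_i$ have correlation at most $\varepsilon$.

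Each $z_i$ fails to be $R$-separated from only boundedly many of the others. Hence the $z_i$ split into finitely many $R$-separated families, and the series diverges over one of them. Let $\mathcal I$ be the index set of this family, with any finite subset removed. Put $b_i=(2a''v_i^{-1}\log(1/\rho_i))^{1/2}$. Slepian's inequality gives
$$
\mathbb P\big(Y(z_i)\le\sqrt{v_i}\,b_i\ \text{for all }i\in\mathcal I\big)\le\mathbb P\big(\sqrt\varepsilon\,G+\sqrt{1-\varepsilon}\,G_i\le b_i\ \text{for all }i\in\mathcal I\big),
$$
where $G$ and the $G_i$ are independent $\mathcal N(0,1)$ variables. Given $G$, the events on the right are independent, and for large $i$ the $i$-th of them fails with probability at least $\rho_i^{a'/v_i}$. So the right hand side is zero. Therefore $Y(z_i)>\sqrt{2a''\log(1/\rho_i)}$ for infinitely many $i$, almost surely. This proves $(ii)$.

\subsection{The case of a $C^1$ boundary}

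It remains to prove that $v\to c_{d,H}$, because the value of $\Lambda$ then follows from $(ii)$. We use two results of Jerison and Kenig.
\begin{itemize}
\item On a bounded $C^1$ domain, $\log k(x_0,\cdot)$ has vanishing mean oscillation \cite{JK2}.
\item By the boundary Harnack principle \cite{JK1}, the oscillation of $\log(k(x,\cdot)/k(x_0,\cdot))$ on a surface ball of radius $r\le c\rho$ is at most $C(r/\rho)^\alpha$, for some $\alpha>0$.
\end{itemize}
Combine these with the John--Nirenberg inequality. It follows that for each $\varepsilon>0$ there is $\delta>0$ such that, for all $x\in\cO$ and all surface balls $A$ of radius at most $\delta\rho$,
\begin{equation}\label{vmo}
\int_A\Big|k(x,y)-\frac{\omega^{x,0}(A)}{\nu(A)}\Big|\,\nu(\d y)\le\varepsilon\,\omega^{x,0}(A).
\end{equation}

Let $z_n\in\cZ$ with $\rho(x_n)\to0$. Translate, rotate and dilate $\cO$ so that $x_n$ becomes $x_*=(0,\ldots,0,1)$ and a nearest boundary point becomes the origin. We mark objects attached to the new domain by $(n)$, and those attached to the upper half-space by $(\infty)$. In any fixed ball, the new boundary is eventually the graph of a function tending to $0$ in $C^1$. We identify it with a part of $\R^{d-1}$, and the Jacobian of this identification tends to $1$.

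Let $w$ be a point of the half-space. Brownian motion enters the open lower half-space immediately after $\tau^{(\infty)}$, so $\tau^{(n)}\to\tau^{(\infty)}$, $\bP_w$-a.s. Hence the harmonic measures converge weakly, and the averages of $k^{(n)}(w,\cdot)$ over fixed balls converge. The estimate \eqref{vmo} is scale invariant. Applying it on a cover by small balls with bounded overlap, we obtain
\begin{equation}\label{conv}
k^{(n)}(w,\cdot)\to k^{(\infty)}(w,\cdot)\quad\text{in }L^1_{\rm loc}(\R^{d-1}).
\end{equation}

\emph{Poisson equation.} We have $0\le k-k^\lambda\le k$, and the mass of this difference is $\bE_x(1-\e^{-\lambda\tau})$, which tends to $0$ as $\rho\to0$ by \eqref{tight}. So by \eqref{small} we may take $\lambda=0$. Then \eqref{conv}, \eqref{Dah} and \eqref{tight} give
$$
v(z_n)\to\|k^{(\infty)}(x_*,\cdot)\|_2^2=(2\pi)^{1-d}\int_{\R^{d-1}}\e^{-2|\zeta|}\d\zeta=c_{d,1}.
$$

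\emph{Heat equation.} By the Markov property of $B$,
$$
k_s^{(n)}(x_*,\cdot)=k^{(n)}(x_*,\cdot)-\bE_{x_*}[k^{(n)}(B_s,\cdot);\ s<\tau^{(n)}].
$$
Each $k^{(n)}(w,\cdot)$ has mass one. So \eqref{conv} and dominated convergence show that $k_s^{(n)}(x_*,\cdot)\to k_s^{(\infty)}(x_*,\cdot)$ in $L^1_{\rm loc}$, for every $s$. By \eqref{K1}, the kernel $P^{(n)}(\cdot,x_*,\cdot)$ is within $C\delta$ of $\delta^{-1}(k^{(n)}_{s+\delta}-k^{(n)}_s)(x_*,\cdot)$ in $L^1(\d s\,\d\nu)$, uniformly in $n$. Hence $P^{(n)}(\cdot,x_*,\cdot)\to P^{(\infty)}(\cdot,x_*,\cdot)$ in $L^1$ on each set $\{s\le M,\ |y|\le M\}$.

The computation \eqref{small}, with $\rho=1$ and with $k^{(n)}+k^{(\infty)}$ in place of $k$, turns this into convergence in $\cH$ of the restrictions to that set. By \eqref{tight} and \eqref{small}, the remaining parts of the kernels are uniformly small in $\cH$ when $M$ is large. By scaling, $v(z_n)$ is the squared $\cH$ norm of $P^{(n)}(s,x_*,y)1_{\{s<t_n/\rho(x_n)^2\}}$, and $t_n/\rho(x_n)^2\to\infty$. Therefore $v(z_n)\to\|P^{(\infty)}(\cdot,x_*,\cdot)\|_\cH^2$.

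The Fourier transform of $P^{(\infty)}(\cdot,x_*,\cdot)$ in $(s,y)$ is $\exp(-\sqrt{|\zeta|^2+{\rm i}\vartheta})$. With the substitution $\sqrt{|\zeta|^2+{\rm i}\vartheta}=a(1+{\rm i}b)$, the limit becomes
\begin{multline*}
\frac{C_H}{(2\pi)^{d-1}}\int_\R\int_{\R^{d-1}}|\vartheta|^{1-2H}\e^{-2{\rm Re}\sqrt{|\zeta|^2+{\rm i}\vartheta}}\,\d\zeta\,\d\vartheta\\
=\frac{2^{2-2H}C_H|S^{d-2}|}{(2\pi)^{d-1}}\int_0^\infty a^{d+2-4H}\e^{-2a}\d a\int_{-1}^1|b|^{1-2H}(1-b^2)^{\frac{d-3}2}(1+b^2)\,\d b.
\end{multline*}
The first integral equals $2^{4H-d-3}\Gamma(d+3-4H)$. The second equals
$$
\frac{d+3-4H}{2}\cdot\frac{\Gamma(1-H)\Gamma(\frac{d-1}2)}{\Gamma(\frac{d+3}2-H)}.
$$
Since $|S^{d-2}|=2\pi^{(d-1)/2}/\Gamma(\frac{d-1}2)$ and $\Gamma(1-H)\sin\pi H=\pi/\Gamma(H)$, we obtain \eqref{const}. The proof of Theorem \ref{T3} is complete. \qed

\end{document}
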